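\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{Def*}{Definition}
\newtheorem*{Remark*}{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\logrig}{\textup{log-rig}}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\spe}{\mathrm{sp}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spwf}{Spwf}

\title{A short proof of the comparison between log-rigid and overconvergent Hyodo-Kato cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gregory and Langer that the rational overconvergent Hyodo-Kato complex of a semistable variety computes its log-rigid cohomology. Locally, an explicit homotopy retracts this complex onto the log-Monsky-Washnitzer complex. The local maps are then glued on closed tubes of radius $|p|$. The argument does not use the comparison theorem for smooth varieties, and does not require quasi-projectivity.
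\end{abstract}

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$, let $W=W(k)$ and let $K=W[1/p]$. The de Rham-Witt complex of a smooth variety $Y$ over $k$ computes crystalline cohomology, which need not be finitely generated when $Y$ is not proper. Davis, Langer and Zink \cite{DLZ11} used a growth condition to cut out a subcomplex $W^{\dagger}\Omega^{\bullet}_{Y/k}$ satisfying
\[
R\Gamma_{\mathrm{rig}}(Y/K)\cong R\Gamma(Y,W^{\dagger}\Omega^{\bullet}_{Y/k}\otimes\QQ)
\]
for smooth quasi-projective $Y$. Lawless \cite{Law18} extended this to all smooth varieties by means of hypercoverings.

For a semistable variety over the log point $S_0$, the corresponding objects are the log-rigid cohomology of Grosse-Kl\"onne \cite{Gro05} and the Hyodo-Kato complex \cite{HK94}. Gregory and Langer introduced the overconvergent subcomplex $W^{\dagger}\omega^{\bullet}_{Y/k}$ of the latter, and proved the following theorem for quasi-projective $Y$ (\cite{GL20}, Theorem 1.1).

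\begin{Theorem}\label{main}
For every semistable variety $Y$ over $S_0$ there is a canonical isomorphism in the derived category
\[
R\Gamma_{\logrig}(Y/\fS_0)\cong R\Gamma(Y,W^{\dagger}\omega^{\bullet}_{Y/k}\otimes\QQ).
\]
\end{Theorem}

Their proof, which is the only one we know of, has a local and a global half. The local half reduces to the smooth comparison theorem of \cite{DLZ11} through weight filtrations, residue maps and Steenbrink double complexes. We replace all of this, the smooth theorem included, by one explicit homotopy, given in formula \eqref{h}. It is defined on the de Rham-Witt complex of a smooth dense open subscheme, and we check that it preserves both conditions in the definition of $W^{\dagger}\omega^{\bullet}_{Y/k}$. The local comparison then holds integrally (Theorem \ref{local}).

In the global half one has to map out of the derived direct image $R\spe_*$ of the de Rham complex of an open tube. In \cite{DLZ11}, \cite{Law18} and \cite{GL20} this is done by proving that $\spe_*\to R\spe_*$ is a quasi-isomorphism on that complex. This takes a detailed study of the tubes and specially chosen coverings, and it is where quasi-projectivity enters. We restrict instead to the closed tube of radius $|p|$. It is locally affinoid, so that $\spe_*=R\spe_*$ there, and its functions map to rational Witt vectors because $FV=p$. We never need to compute its cohomology.

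Several ingredients are borrowed. The splitting into an integral part and an acyclic fractional part is due to Deligne and Illusie \cite{Ill79}. Overconvergent versions appear in (\cite{DLZ11}, \S3), (\cite{GL20}, \S7) and \cite{Mun23}, and integral comparisons in the smooth case in \cite{DZ13} and \cite{ES17}. Our homotopy comes from Cartan's formula. Closed tubes are familiar from Berthelot's rigid cohomology and from \cite{Ogu84}, and shrinking a radius by Frobenius is Dwork's trick. Restriction to affinoids is also used, for one affine scheme at a time, in (\cite{DLZ11}, \S4) and (\cite{GL20}, \S5). Our observation is that the single radius $|p|$ works functorially on a whole simplicial scheme.

We assume familiarity with log structures \cite{Kat89} and with the classical de Rham-Witt complex \cite{Ill79}. From \cite{DLZ11} we take only the construction of the sheaf $W^{\dagger}\Omega^{\bullet}$, and from \cite{GL20} only a definition.

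\section{Log-rigid cohomology}\label{rigid}

Varieties are separated and of finite type over $k$, and their sheaf cohomology is taken in the Zariski topology. We write $S_0$ and $\fS_0$ for $\Spec k$ and $\Spwf W$ with the log structure given by $\NN\ni1\mapsto0$. For $1\le r\le n$ put
\[
\tilde A_0=W[T_1,\dots,T_r,T_{r+1}^{\pm1},\dots,T_n^{\pm1}]/(T_1\cdots T_r),\qquad A_0=\tilde A_0/p .
\]
These rings carry the log structure $\NN^r\ni e_i\mapsto T_i$, and the diagonal $\NN\to\NN^r$ defines the map to the base.

\begin{Def*}
A \emph{small} scheme is an affine $S_0$-log scheme $X=\Spec A$ with a strict \'etale $S_0$-morphism to some $\Spec A_0$. We always fix an \'etale $\tilde A_0$-algebra $\tilde A$ lifting $A$, and put $\fX=\Spwf\tilde A^{\dagger}$, where $\dagger$ denotes weak completion. A log variety over $S_0$ is \emph{semistable} if it has an \'etale covering by small schemes, and \emph{strictly semistable} if it has such an open covering.
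\end{Def*}

Inverting $T_j$ for $j>r$ loses nothing, since $T_j$ may be replaced by $1+T_j$. An affine scheme \'etale over a small one is small.

Let $X$ be small, and let $X\to\fP$ be an immersion into a log smooth weak formal $\fS_0$-log scheme. Locally on $X$ it has an exactification, that is, a factorisation into an exact closed immersion followed by a log \'etale map. The tube of $X$ in an exactification does not depend on the latter (\cite{Gro05}, Lemma 1.2). These tubes therefore glue to a dagger space $\tube{X}_{\fP}$, functorial in $X\to\fP$. It has a specialisation map $\spe$ to $X$ and a log de Rham complex $\omega^{\bullet}_{\tube{X}_{\fP}}$ relative to $\fS_0$. We use two foundational facts.

\begin{itemize}
\item[(A)] For a second such immersion $X\to\fP'$, the projection induces an isomorphism $R\spe_*\omega^{\bullet}_{\tube{X}_{\fP}}\to R\spe_*\omega^{\bullet}_{\tube{X}_{\fP\times\fP'}}$ (\cite{Gro05}, Lemma 1.4). This is the statement that log-rigid cohomology is well defined.
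\item[(B)] On an affinoid dagger space, the sheaf attached to a module has no higher cohomology (\cite{Gro00}, Propositions 2.6 and 2.8).
\end{itemize}

Call a finite covering $\{X_i\to Y\}$ by small schemes \emph{admissible} if each $X_i$ is a finite \'etale Galois cover of an open subscheme of $Y$. Its \v{C}ech nerve $X_\bullet$ has small components $X_{i_0}\times_Y\dots\times_YX_{i_t}$, immersed in the products $\fX_{i_0}\times\dots\times\fX_{i_t}$ over $\fS_0$. These products form a simplicial object $\fP_\bullet$, and
\begin{equation}\label{def rig}
R\Gamma_{\logrig}(Y/\fS_0)=R\Gamma\bigl(X_\bullet,R\spe_*\omega^{\bullet}_{\tube{X_\bullet}_{\fP_\bullet}}\bigr).
\end{equation}
For strictly semistable $Y$ and an open covering, this is the definition of \cite{Gro05} used in \cite{GL20}. (Only increasing tuples of indices are used there, which makes no difference below.) Other semistable varieties lack the Zariski charts assumed in \cite{Gro05}. For them we take \eqref{def rig} as the definition, as \'etale descent requires. They too have admissible coverings (Proposition \ref{galois}), and our proof shows that the choice does not matter.

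\section{The overconvergent Hyodo-Kato complex}\label{complex}

In an algebra over $k$ or $W$ with a chosen finite set of generators, $\deg f$ denotes the least degree of a polynomial in the generators representing $f$, and $\deg0=-\infty$. We write $O(m)$ for a quantity bounded by a constant multiple of $m$ for all $m\geq1$. Thus $\tilde A^{\dagger}$ consists of the $p$-adic sums $\sum_{i\ge0}p^if_i$ with $f_i\in\tilde A$ and $\deg f_i=O(i+1)$.

Let $A$ be a finitely generated $k$-algebra. For real numbers $C\ge0$ and $c$, put
\[
G^C_c=\{(w_0,w_1,\dots)\in W(A):\deg w_i\le p^i(c+Ci)\text{ for all }i\}.
\]
The union of these sets is the ring $W^{\dagger}(A)$ of overconvergent Witt vectors \cite{DLZ12}. The addition polynomials are isobaric, and $V^i[x]\,V^j[y]=V^{i+j}[x^{p^j}y^{p^i}]$. Hence $G^C_c$ is a $V$-adically closed subgroup, and
\[
G^C_c\,G^C_{c'}\subset G^C_{c+c'},\qquad W\subset G^C_0,\qquad p\in G^C_{-C}.
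\]
It is immediate from the definition that $F$, $V$ and $V^{-1}$ preserve overconvergence, and that
\begin{equation}\label{large C}
w\in W^{\dagger}(A),\ \deg w_0\le c\quad\Longrightarrow\quad w\in G^C_c\text{ for all large }C.
\end{equation}
Moreover $W^{\dagger}(A)$ is weakly complete. Indeed, if polynomials $f_i$ over $W$ of degree $O(i+1)$ are evaluated at finitely many fixed elements of $W^{\dagger}(A)$, then for large $C$ all terms of $\sum p^if_i$ lie in a single $G^C_c$.

Part (a) of the next lemma is a form of Hensel's lemma from \cite{DLZ12}, where (b) is also proved for smooth $A$.

\begin{Lemma}\label{witt}
\textup{(a)} Let $Q\to Q'$ be an \'etale ring map. If a homomorphism $\kappa:Q'\to W(A)$ sends $Q$ into $W^{\dagger}(A)$, then it sends $Q'$ into $W^{\dagger}(A)$.

\textup{(b)} If $g\in A$ is a non-zero-divisor, then $W(A)\cap W^{\dagger}(A[1/g])=W^{\dagger}(A)$.
\end{Lemma}

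\begin{proof}
(a) Write $Q'=Q[z_1,\dots,z_s]/(f_1,\dots,f_s)$ with invertible Jacobian. Take the images in $A$ of the vector $z$ and of the inverse Jacobian, and let $y$ and $N$ be their entrywise Teichm\"uller lifts. The polynomial map $\Phi(t)=t-Nf(y+t)$ has overconvergent coefficients, and its constant and linear coefficients lie in $VW(A)$. So the iterates $\Phi^j(0)$ converge $V$-adically to the fixed point $\kappa(z)-y$. By \eqref{large C} we can choose $c\ge0$ and $C$ such that the constant and linear coefficients lie in $G^C_{-c}$ and the others in $G^C_c$. Then $\Phi$ preserves $(G^C_{-c})^s$, which therefore contains $\kappa(z)-y$.

(b) Let $A_{\le e}$ be the set of elements of degree at most $e$. The ring $\bigoplus_eA_{\le e}t^e$ is noetherian, so its ideal $\bigoplus_e(gA\cap A_{\le e})t^e$ has finitely many generators $gb_jt^{e_j}$. Expressing $gf\,t^{\deg(gf)}$ through them and cancelling $g$ gives $\deg f\le\deg(gf)+c_0$ for all $f\in A$, where $c_0=\max\deg b_j$. Take $1/g$ as the additional generator of $A[1/g]$. If $f\in A$ has degree $e$ in $A[1/g]$, then $g^ef$ has degree at most $e(1+\deg g)$ in $A$. So $f$ has degree at most $e(1+\deg g+c_0)$ in $A$, and the claim follows.
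\end{proof}

We recall the complex of (\cite{DLZ11}, \S1). For a polynomial ring $P$ over $k$, the differential graded algebra $W_m\Omega^{\bullet}_P$ is graded by weight. If $f$ is a monomial, then $V^i[f]$ has weight $p^{-i}\deg f$. An element of $W\Omega^{\bullet}_P$ is overconvergent if its image in $W_m\Omega^{\bullet}_P$ involves only weights $O(m)$. This restates the condition in \cite{DLZ11} that, for some $\varepsilon>0$, the numbers $\operatorname{ord}_V\xi-\varepsilon|\mathbf k|$ be bounded below on the basic Witt differentials $e(\xi,\mathbf k,\mathcal P)$ which occur. Indeed, such a differential has weight $|\mathbf k|$, and it survives in $W_m\Omega^{\bullet}_P$ exactly when $\operatorname{ord}_V\xi<m$.

For a smooth quotient $B$ of $P$, the image of the overconvergent elements is a differential graded algebra $W^{\dagger}\Omega^{\bullet}_B$ with $W^{\dagger}\Omega^0_B=W^{\dagger}(B)$. It is independent of the presentation, and these algebras are the sections of an \'etale sheaf (\cite{DLZ11}, Theorem 1.8). Since $W_m\Omega^{\bullet}_P$ is generated by $W_m(P)$ and weights are non-negative, we have:

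\begin{itemize}
\item[(C)] If $x\in W^{\dagger}\Omega^q_B$, then its image in $W_m\Omega^q_B$ is a finite sum of forms $y_0\,dy_1\cdots dy_q$ with all $y_j\in G^0_{O(m)}$.
\end{itemize}

Now let $Y$ be semistable, with log structure $M$, and let $u:U\hookrightarrow Y$ be a smooth dense open subscheme. Then $M|_U=\mathcal O_U^{\times}\oplus\NN$, where $\NN$ comes from $S_0$. Define $d\log:M\to u_*W\Omega^1_U$ by $(v,j)\mapsto[v]^{-1}d[v]$. Following (\cite{HK94}, \S1), let $W_m\omega^{\bullet}_{Y/k}$ be the subalgebra of $u_*W_m\Omega^{\bullet}_U$ generated, as an \'etale sheaf, by $W_m\mathcal O_Y$, $dW_m\mathcal O_Y$ and $d\log M$. Its terms are quasi-coherent over $W_m\mathcal O_Y$. The Hyodo-Kato complex is $W\omega^{\bullet}_{Y/k}=\varprojlim W_m\omega^{\bullet}_{Y/k}$.

\begin{Def*}[\cite{GL20}, \S3]
$W^{\dagger}\omega^{\bullet}_{Y/k}=W\omega^{\bullet}_{Y/k}\cap u_*W^{\dagger}\Omega^{\bullet}_U$.
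\end{Def*}

This differential graded algebra contains $W^{\dagger}\mathcal O_Y$ and $d\log M$. A subscript $A$ will denote sections over $\Spec A$.

\section{Comparison with log-Monsky-Washnitzer cohomology}\label{MW}

Let $X=\Spec A$ be small. Let $L$ be the $W$-module with generators $d\log T_1,\dots,d\log T_n$ and the single relation $\sum_{j\le r}d\log T_j=0$. It is free of rank $n-1$. Let $\Lambda$ be its exterior algebra, and abbreviate $N\otimes_W\Lambda$ to $N\Lambda$. Coefficients of forms are taken with respect to a fixed basis of $\Lambda$. The log-Monsky-Washnitzer complex is $\omega^{\bullet}_{\tilde A^{\dagger}}=\tilde A^{\dagger}\Lambda$.

As $\tilde A$ is \'etale over $\tilde A_0$, there is a unique $W$-algebra map $\kappa:\tilde A\to W(A)$ which lifts $\tilde A\to A$ and sends $T_j$ to $[T_j]$. By Lemma \ref{witt}(a) and weak completeness, it extends to $\tilde A^{\dagger}\to W^{\dagger}(A)$.

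\begin{Theorem}\label{local}
The induced map $\kappa:\omega^{\bullet}_{\tilde A^{\dagger}}\to W^{\dagger}\omega^{\bullet}_A$ is a homotopy equivalence.
\end{Theorem}

We start by expanding Witt vectors in fractional monomials. Put
\[
I=\{a\in\ZZ[1/p]^n:0\le a_j<1\text{ for all }j,\ a_1\cdots a_r=0\},
\]
and let $p^{\nu(a)}$ be the least common denominator of $a\in I$. For $i\ge\nu(a)$ and $s\in\tilde A$ we write
\[
p^iT^as=V^i[T^{p^ia}]\,\kappa(s)\in V^iW(A).
\]
The Witt component of index $i$ of this element is $T^{p^ia}\bar s^{p^i}$, where $\bar s\in A$ is the reduction of $s$. Choose generators of $\tilde A$ which include the $T_j$, and use their reductions as generators of $A$.

\begin{Lemma}\label{expansion}
The following hold for every sufficiently large $C$.

\textup{(a)} $p^iT^as\in G^C_{\deg s+n-Ci}$.

\textup{(b)} There is a constant $C'$ such that, for all $c$, every $w\in G^C_c$ can be written
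\[
w=\sum_{i\ge0}\ \sum_{\nu(a)\le i}p^iT^as_{i,a},\qquad s_{i,a}\in\tilde A,\quad\deg s_{i,a}\le c+C'(i+1).
\]
\end{Lemma}

\begin{proof}
By \eqref{large C}, $\kappa$ sends the generators into $G^C_1$, so $\kappa(s)\in G^C_{\deg s}$. Since $V^i[T^{p^ia}]\in G^C_{n-Ci}$, this proves (a).

The relative Frobenius of $A$ over $A_0$ is an isomorphism, so $A=\sum_\mu T^{\mu}A^p$ with $\mu\in\{0,\dots,p-1\}^n$. Each monomial in the generators is the $p$-th power of a monomial times one of finitely many monomials. Hence there is $c_0\geq0$ such that every $f\in A$ is a sum $\sum T^{\mu}f_\mu^p$ with $\deg f_\mu\le p^{-1}\deg f+c_0$. Iterating $i$ times, and dropping the multiples of $T_1\cdots T_r=0$, gives
\begin{equation}\label{roots}
f=\sum_{\nu(a)\le i}T^{p^ia}f_a^{p^i},\qquad\deg f_a\le p^{-i}\deg f+2c_0 .
\end{equation}

Put $b_i=c+i(2c_0+n)$. Suppose that the terms of index less than $i$ have been found, and leave a remainder in $V^iW(A)\cap G^C_{b_i}$. Apply \eqref{roots} to its Witt component of index $i$, and lift each $f_a$ to an element $s_{i,a}$ of the same degree. This degree is at most $b_i+Ci+2c_0$. By (a), subtracting $\sum_ap^iT^as_{i,a}$ leaves a remainder in $V^{i+1}W(A)\cap G^C_{b_{i+1}}$. This proves (b) with $C'=C+2c_0+n$.
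\end{proof}

Next we describe the de Rham-Witt complex of a dense open subscheme. Let $\sigma=\sum_{i\le r}\prod_{j\le r,\,j\ne i}T_j$. Choose a multiple $g\in\tilde A$ of $\sigma$ which is a non-zero-divisor in $A$ and satisfies $\Spec A[1/g]\subset U$. Put $\tilde B=\tilde A[1/g]$ and $B=\tilde B/p$, and let $\hat B$ be the $p$-adic completion of $\tilde B$. The scheme $\Spec B$ is small, so Lemma \ref{expansion} applies to it as well. On a smooth scheme, restriction of de Rham-Witt forms to a dense open subscheme is injective (\cite{Ill79}, I.3.9). We may therefore regard $W\omega^{\bullet}_A$ as a subcomplex of $W\Omega^{\bullet}_B$.

The ring $\tilde B$ is \'etale over the product of Laurent polynomial rings
\[
\tilde B_0=\tilde A_0[1/\sigma]=\prod_{i\le r}W[T_j^{\pm1}:j\ne i].
\]
Adjoin all $p$-power roots of the variables to each factor, and tensor with $\tilde B$ over $\tilde B_0$. The result is a ring $\tilde B_\infty=\bigoplus_{a\in I}T^a\tilde B$, where $T^a$ is zero on the $i$-th factor unless $a_i=0$. The differential of $\tilde B_\infty[1/p]\Lambda$ is
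\[
d(T^ax)=T^a(dx+\lambda_a\wedge x),\qquad\lambda_a=\sum_ja_j\,d\log T_j .
\]
For $a\neq0$ the element $p^{\nu(a)}\lambda_a\in L$ is not divisible by $p$. This is because $a_i=0$ for some $i\le r$, and the $d\log T_j$ with $j\ne i$ form a basis of $L$. Let
\[
E=\{x\in\tilde B_\infty\Lambda:dx\in\tilde B_\infty\Lambda\}=\bigoplus_{a\in I}E_a
\]
be Deligne's complex of integral forms. The classical structure theorem reads as follows.

\begin{itemize}
\item[(D)] There are compatible surjections of differential graded algebras $E\to W_m\Omega^{\bullet}_B$, sending $p^iT^as$ and $d\log T_j$ to the elements of the same name. The kernel is the direct sum of the $E_a$ with $\nu(a)\ge m$ and of the modules $p^mT^a\tilde B\Lambda+p^m\lambda_a\wedge T^a\tilde B\Lambda$ with $\nu(a)<m$.
\end{itemize}

For $\tilde B=\tilde B_0$ this is the isomorphism $W_m\Omega^{\bullet}=E/(V^mE+dV^mE)$ of (\cite{Ill79}, I.2.5), with scalars extended from $\mathbb F_p$ to $k$. The general case follows by tensoring with the flat $\tilde B_0$-algebra $\tilde B$. Indeed, integrality of $d(T^ax)$ is a linear condition on an integral form $T^ax$, and \'etale base change (\cite{Ill79}, 0.1.5.8 and I.1.14) gives $W_m\Omega^q_B=\tilde B\otimes_{\tilde B_0}W_m\Omega^q_{\tilde B_0/p}$. The differentials agree because derivations extend uniquely along \'etale maps.

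In the limit, (D) identifies $W\Omega^{\bullet}_B$ with the product of the $p$-adic completions $\hat E_a\subset T^a\hat B\Lambda$. In degree zero we get
\begin{equation}\label{degree zero}
V^mW(B)=\prod_{a\in I}p^{\max(m,\nu(a))}T^a\hat B\qquad(m\ge0).
\end{equation}
In particular $W(B)\Lambda$ is a submodule of $W\Omega^{\bullet}_B$. Let $\pi$ be the projection of $W\Omega^{\bullet}_B$ onto the factor $\hat E_0=\hat B\Lambda$.

We can now write down the homotopy. Fix a basis of the dual of $L$. For each $a\ne0$, choose a member $\ell$ of this basis such that $\varepsilon_a=\ell(\lambda_a)^{-1}$ has valuation $\nu(a)\ge1$. Let $\iota$ be contraction with $\ell$, and let $\partial$ be the derivation $s\mapsto\ell(ds)$, acting on the coefficients of forms. Cartan's formula says that
\[
(d\iota+\iota d)(T^ax)=T^a(\varepsilon_a^{-1}+\partial)x .
\]
This operator commutes with $d$ and $\iota$, and a geometric series inverts it. So we define
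\begin{equation}\label{h}
h(T^ax)=T^a\sum_{j\ge0}\varepsilon_a^{j+1}(-\partial)^j\iota x\qquad(a\ne0),
\end{equation}
and $h=0$ on $\hat E_0$. The right-hand side is divisible by $p^{\nu(a)}$. By \eqref{degree zero}, taking the product over $a$ gives maps
\begin{equation}\label{homotopy}
h,\pi:W\Omega^{\bullet}_B\to W(B)\Lambda\qquad\text{with}\qquad1-\pi=dh+hd .
\end{equation}

\begin{Proposition}\label{preserve}
The maps $h$ and $\pi$ send $W\omega^{\bullet}_A$ into $W(A)\Lambda$, and $W^{\dagger}\Omega^{\bullet}_B$ into $W^{\dagger}(B)\Lambda$.
\end{Proposition}

\begin{proof}
Let $\phi$ be $h$ or $\pi$. If $x$ vanishes in $W_m\Omega^{\bullet}_B$, then by (D) its $a$-component lies in $p^{m-\nu(a)}T^a\hat B\Lambda$ whenever $\nu(a)<m$. So $\phi(x)\in V^mW(B)\Lambda$ by \eqref{degree zero}. Thus, to compute the first $m$ Witt components of the coefficients of $\phi(x)$ for any $x$, we may replace $x$ by any $x_m\in E$ with the same image in $W_m\Omega^{\bullet}_B$. We shall use that
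\begin{equation}\label{d generator}
d(p^iT^as)=T^a(p^i\,ds+s\,p^i\lambda_a),\qquad p^i\lambda_a\in L\quad(i\ge\nu(a)),
\end{equation}
and that a product $T^aT^{a'}$ is either zero or equal to $T^{a''}T^\mu$ with $a''\in I$ and $\mu\in\{0,1\}^n$.

Let $x\in W\omega^{\bullet}_A$. By quasi-coherence, the algebra $W_m\omega^{\bullet}_A$ is generated by $W_m(A)$, $dW_m(A)$ and $\Lambda$. By Lemma \ref{expansion}(b), $W_m(A)$ is additively generated by the $p^iT^as$ with $s\in\tilde A$. So we can take $x_m$ in the subring $\sum_aT^a\tilde A\Lambda$. The derivations $\partial$ preserve $\tilde A$, so \eqref{h} shows that $\phi(x_m)\in W(A)\Lambda$. As $m$ is arbitrary, $\phi(x)\in W(A)\Lambda$.

Let $x\in W^{\dagger}\Omega^q_B$. Each of the finitely many derivations $s\mapsto\ell(ds)$ raises degrees in $\tilde B$ by at most a constant. Expand the $q+1$ factors in (C) modulo $V^m$ by Lemma \ref{expansion}(b), and multiply out using \eqref{d generator}. This gives a choice $x_m=\sum_aT^ax_{m,a}$ in which all coefficients of all $x_{m,a}$ have degree $O(m)$. The terms of \eqref{h} with $j\ge m$ lie in $V^mW(B)\Lambda$. Hence, modulo $V^m$, each coefficient of $\phi(x_m)$ is a sum of elements $p^{\nu(a)}T^as$ with $\deg s=O(m)$. By Lemma \ref{expansion}(a) these lie in $G^C_{O(m)}$ for a fixed $C$. So, for every $m$, the Witt component of index $m-1$ of each coefficient of $\phi(x)$ has degree at most $p^{m-1}O(m)$. This means that $\phi(x)\in W^{\dagger}(B)\Lambda$.
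\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We have $W^{\dagger}\omega^{\bullet}_A\subset W\omega^{\bullet}_A\cap W^{\dagger}\Omega^{\bullet}_B$. By Proposition \ref{preserve} and Lemma \ref{witt}(b), both $h$ and $\pi$ send $W^{\dagger}\omega^{\bullet}_A$ into $W^{\dagger}(A)\Lambda$, which is contained in $W^{\dagger}\omega^{\bullet}_A$.

The map $\kappa$ is the natural map $\tilde A^{\dagger}\Lambda\to\hat B\Lambda=\hat E_0$. It is injective, because $A\subset B$ and the lifts are flat over $W$. For $w\in W^{\dagger}(A)$, Lemma \ref{expansion}(b) gives $\pi(w)=\sum_ip^is_{i,0}\in\tilde A^{\dagger}$. Since $\pi=\pi^2$, it follows that $\pi$ retracts $W^{\dagger}\omega^{\bullet}_A$ onto $\tilde A^{\dagger}\Lambda$. By \eqref{homotopy}, this retraction is homotopic to the identity.
\end{proof}

\begin{Remark*}
The proof shows that $W^{\dagger}\omega^{\bullet}_A=W^{\dagger}(A)\Lambda+d(W^{\dagger}(A)\Lambda)$, so the choice of $U$ is irrelevant. Likewise $W\omega^{\bullet}_A=W(A)\Lambda+d(W(A)\Lambda)$. This algebra is $p$-adically complete, being a torsion-free inverse limit of groups killed by powers of $p$. So the inverse limit in \S\ref{complex} agrees with the description of $W\omega^{\bullet}_{Y/k}$ in \cite{GL20} as the $p$-adic completion of the algebra generated by $W\mathcal O_Y$, $dW\mathcal O_Y$ and $d\log M$.
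\end{Remark*}

\section{Comparison with log-rigid cohomology}\label{global}

Let $Y$ be a semistable variety. All small schemes in this section are \'etale over $Y$.

\begin{Def*}
A \emph{frame} for a small scheme $X$ is a finite non-empty family of $Y$-morphisms $X\to X_i$ to small schemes such that $X\to\fP=\prod_i\fX_i$ is an immersion.
\end{Def*}

Fix a frame. Give $W_m(X)$ the log structure associated to $M\to\mathcal O_X\xrightarrow{[\ ]}W_m\mathcal O_X$, so that it is an exact nilpotent thickening of $X$ over $\fS_0$. The maps $\kappa$ of \S\ref{MW} for the $X_i$ define compatible morphisms of log schemes $W_m(X)\to\fP$.

Working locally, choose an exactification $X=\Spec A\to\Spwf Q\to\fP$. Its second arrow is log \'etale, so the morphisms $W_m(X)\to\fP$ lift uniquely to $\Spwf Q$, compatibly with the immersion of $X$. The pair $(d,d\log)$ is a log derivation of $W_m(X)$ over $\fS_0$, and the forms $d\log$ are closed. We therefore obtain a map of differential graded algebras
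\[
\kappa:\omega^{\bullet}_Q\to W\omega^{\bullet}_A
\]
which lifts $Q\to A$ in degree zero.

Let $J=\ker(Q\to A)$. The \emph{closed tube} $[X]_{\fP}\subset\tube{X}_{\fP}$ is the affinoid on which $|f|\le|p|$ for all $f\in J$. Its ring of functions is $D[1/p]$, where $D=Q[J/p]^{\dagger}$. It consists of the points of the tube whose reduction modulo $p$ factors through $X$. It is thus functorial. It is also independent of the exactification, since any two are dominated by a third through maps which are \'etale near $X$. So these local closed tubes glue.

We have $\kappa(J)\subset VW(A)$, and hence
\[
F\kappa(J)\subset pW(A).
\]
As $A$ is reduced, $W(A)$ is $p$-torsion free and $p$-adically complete. So $F\kappa$ extends uniquely to a homomorphism $D\to W(A)$. Composing with the automorphism $F^{-1}=p^{-1}V$ of $W(A)[1/p]$ extends $\kappa$ to $D$. By linearity we get
\begin{equation}\label{kappa}
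\kappa:\Gamma([X]_{\fP},\omega^{\bullet})=D[1/p]\otimes_Q\omega^{\bullet}_Q\longrightarrow W\omega^{\bullet}_A\otimes\QQ .
\end{equation}
This map commutes with $d$. Indeed, on $D$ the difference $d\kappa-\kappa d$ takes values in the $p$-adically separated group $p^{-2}W\omega^1_A$, and it vanishes on the $p$-adically dense subring $Q[J/p]$. Every lift and extension made so far was unique. Hence \eqref{kappa} is compatible with localisation, with change of exactification, and with the maps between frames given by projections and diagonals.

\begin{Lemma}\label{image}
Locally on $X$, the image of \eqref{kappa} lies in $W^{\dagger}\omega^{\bullet}_A\otimes\QQ$.
\end{Lemma}

\begin{proof}
We may use Kato's exactification (\cite{Kat89}, proof of 4.10). Let $N$ be the monoid of the product chart of $\fP$, and let $N'\subset N^{\mathrm{gp}}$ be the inverse image of the stalk of $M$ at a given point of $X$. Then $Q$ is the weak completion of a principal localisation of $(\bigotimes_i\tilde A_i)\otimes_{\ZZ[N]}\ZZ[N']$. The map $N'\to M$ defines a lift of $W_m(X)\to\fP$, so by uniqueness $\kappa$ sends $N'$ to Teichm\"uller elements. It also sends each $\tilde A_i$ into $W^{\dagger}(A)$. Lemma \ref{witt}(a) and weak completeness give $\kappa(Q)\subset W^{\dagger}(A)$.

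It follows that $F\kappa(J)\subset pW^{\dagger}(A)$. By weak completeness again, $F\kappa(D)\subset W^{\dagger}(A)$, and so $\kappa(D)\subset p^{-1}W^{\dagger}(A)$. Finally, $\omega^{\bullet}_Q$ is generated over $Q$ by the forms $d\log T_j$ of the $X_i$, whose images are overconvergent.
\end{proof}

The opens of $X$ whose inverse image in $[X]_{\fP}$ is affinoid form a basis. By (B), the middle arrow below is therefore an isomorphism:
\begin{equation}\label{zigzag}
R\spe_*\omega^{\bullet}_{\tube{X}_{\fP}}\longrightarrow R\spe_*\omega^{\bullet}_{[X]_{\fP}}\xleftarrow{\ \sim\ }\spe_*\omega^{\bullet}_{[X]_{\fP}}\xrightarrow{\ \kappa\ }W^{\dagger}\omega^{\bullet}_{X/k}\otimes\QQ .
\end{equation}

\begin{Proposition}\label{frames}
For every frame, the composite \eqref{zigzag} is an isomorphism in the derived category.
\end{Proposition}

\begin{proof}
By (A) and functoriality, adding a member to a frame does not affect the truth of the assertion. So we may add the identity of $X$ and then remove all the other members. Now $\fP=\fX$ and $J=(p)$, so both tubes are the whole generic fibre of $\fX$. On sections over each principal open subscheme of $X$, the last arrow of \eqref{zigzag} is the map of Theorem \ref{local} tensored with $\QQ$.
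\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take an admissible covering, open if $Y$ is strictly semistable. Each component of $X_\bullet$ is framed by its projections to the $X_i$. The three arrows of \eqref{zigzag} come from an inclusion of spaces, from the natural map $\spe_*\to R\spe_*$, and from a map of complexes of sheaves. All of these are functorial, so the arrows are defined on the simplicial scheme $X_\bullet$. By Proposition \ref{frames} their composite is an isomorphism. Hence
\[
R\Gamma_{\logrig}(Y/\fS_0)\cong R\Gamma(X_\bullet,W^{\dagger}\omega^{\bullet}_{X_\bullet/k}\otimes\QQ)\cong R\Gamma(Y,W^{\dagger}\omega^{\bullet}_{Y/k}\otimes\QQ).
\]
For an open covering the second isomorphism is Zariski descent, and in general it is Proposition \ref{galois}(b) below. Comparing two coverings with their union shows that the result does not depend on the choices.
\end{proof}

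It remains to supply the following proposition, which is needed only when $Y$ is not strictly semistable.

\begin{Proposition}\label{galois}
\textup{(a)} Every semistable variety $Y$ has an admissible covering.

\textup{(b)} If $\epsilon:X_\bullet\to Y$ is the nerve of an admissible covering, then
\[
W^{\dagger}\omega^{\bullet}_{Y/k}\otimes\QQ\xrightarrow{\ \sim\ }R\epsilon_*(W^{\dagger}\omega^{\bullet}_{X_\bullet/k}\otimes\QQ).
\]
\end{Proposition}

\begin{proof}
(a) The normalisation $\rho$ of $Y$ is finite and unramified, and $M/\mathcal O_Y^{\times}=\rho_*\NN$. Let $R$ be the local ring at a closed point with $r$ geometric branches. It suffices to find coordinates $T_1,\dots,T_n$ after a finite \'etale extension of $R$, since we can then pass to a Galois closure and spread out. Such extensions are semi-local, and we continue to call them $R$.

After a finite extension of $k$, the normalisation $R'$ satisfies $R'/\mathfrak rR'=(R/\mathfrak r)^r$, where $\mathfrak r$ is the Jacobson radical, and some $z\in R'$ reduces to $r$ distinct constants. By Nakayama's lemma $1,z,\dots,z^{r-1}$ generate $R'$. So $R'$ is a quotient of $R[z]/(f)$, with $f$ monic of degree $r$ and separable. After adjoining the roots of $f$, the ring $R'$ is a product of $r$ quotients of $R$.

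These factors give $r$ global sections of $\rho_*\NN$. As $R$ has trivial Picard group, they lift to sections $T_1,\dots,T_r$ of $M$, which we scale so that their product is the generator coming from $S_0$. \'Etale locally at each closed point they are, up to units, the standard coordinates defining the $r$ branches. So they define a strict smooth morphism to $\Spec k[T_1,\dots,T_r]/(T_1\cdots T_r)$. By the Chinese remainder theorem there are units $T_{r+1},\dots,T_n$ whose differentials form a basis of the relative differentials at every closed point. These are the required coordinates.

(b) Write $\mathcal F^{\bullet}=W^{\dagger}\omega^{\bullet}\otimes\QQ$. For small $X$, Theorem \ref{local} and (B) identify both $\Gamma(X,\mathcal F^{\bullet})$ and $R\Gamma(X,\mathcal F^{\bullet})$ with $\omega^{\bullet}_{\tilde A^{\dagger}}\otimes\QQ$. The inverse image of an affine open $Y'\subset Y$ in any component of $X_\bullet$ is small. So $R\epsilon_*\mathcal F^{\bullet}$ is computed by the \v{C}ech double complex.

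It remains to see that the augmented \v{C}ech complex of each $\mathcal F^q$ is exact over sufficiently small $Y'$. We may assume that some $X'=X_i\times_YY'$ is a Galois cover of $Y'$, with group $\Gamma$. As $\mathcal F^q$ is an \'etale sheaf, this complex consists of the $\Gamma$-invariants of the corresponding complex over $X'$. The latter is exact, because the covering has a section over $X'$. Taking invariants under a finite group is exact on $\QQ$-vector spaces, and the claim follows.
\end{proof}

\end{document}
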